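\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\mtb}{\overline{tb}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mindeg}{mindeg}

\title{Legendrian links and the web model for $\mathfrak{sl}(N)$ homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Legendrian link, Khovanov--Rozansky homology, Thurston--Bennequin number, arc index}

\begin{document}

\begin{abstract}
We prove that, for every $N\geq2$, the $\fsl(N)$ homology of a Legendrian link bounds its Thurston--Bennequin number. Ng's Khovanov bound is the case $N=2$, and the HOMFLY-PT bound on this number follows from large $N$. The intermediate bounds can beat both of these, and the Kauffman bound, by arbitrarily large amounts. Every torus link has an $N$ for which the bound is sharp. The cases $N=2$ and $N=3$ together give closed formulas for the maximal Thurston--Bennequin number and the arc index of every closed $3$--braid.
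\end{abstract}
\maketitle

\section{Introduction}\label{intro}

For each integer $N\geq2$, M Khovanov and L Rozansky \cite{KR} defined a bigraded invariant $\cH_N(L)$ of oriented links, the $\fsl(N)$ homology. It determines the $\fsl(N)$ polynomial by
\[
\sum_{i,j}(-1)^iq^j\rank\cH_N^{i,j}(L)=P_N(L).
\]
We use integer coefficients, and normalize the gradings so that $\cH_2$ is Khovanov homology and $q^{-N}P_N(L_+)-q^NP_N(L_-)=(q^{-1}-q)P_N(L_0)$. Put
\[
\kappa_N(L)=\min\{j-i~|~\cH_N^{i,j}(L)\neq0\}.
\]

L Ng \cite{NgKB} discovered that the Thurston--Bennequin number of a Legendrian link satisfies $tb\leq\kappa_2$. H Wu \cite{WuST} derived this inequality from the spanning tree model and gave conditions for it to be an equality. It is sharp for alternating links, and it underlies the vanishing theorem of Ren and Willis \cite{RenW} for skein lasagna modules. But it is not sharp for many negative torus knots, and neither is the Kauffman bound of Rudolph \cite{Rud}. For $N\geq3$, Bennequin type inequalities were found by Wu \cite{WuT,WuQ} and Lobb \cite{Lobb}. These bound $tb+|r|$, where $r$ is the rotation number, so they cannot give the maximal value of $tb$ even for the left-handed trefoil.

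Our main result is that every $\fsl(N)$ homology bounds $tb$ itself.

\begin{theorem}\label{main}
Let $N\geq2$. Every oriented Legendrian link $L$ in the standard contact $\mathbb R^3$ satisfies
\begin{equation}\label{bound}
(N-1)\,tb(L)\leq\kappa_N(L).
\end{equation}
\end{theorem}

Theorem \ref{colored} extends this to links colored by exterior powers. Letting $N\to\infty$ in \eqref{bound} recovers the HOMFLY-PT bound on $tb$ (Corollary \ref{polynomial}). The intermediate values of $N$ carry further information. Write $\mtb(\cL)$ for the largest Thurston--Bennequin number in a link type $\cL$, and $\Delta$ for the positive half twist in a braid group.

\begin{theorem}\label{twist}
Let $\gamma$ be a negative braid on $N$ strands, and let $\cL$ be the closure of $\Delta^{-2}\gamma$. Denote the writhe of $\Delta^{-2}\gamma$ by $w$.

{\rm(i)} We have $\kappa_N(\cL)\leq Nw$. Hence $\mtb(\cL)\leq Nw/(N-1)$.

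{\rm(ii)} Both inequalities are equalities if $\gamma$ is a product, in any order, of copies of $\sigma_1^{-1}\cdots\sigma_{N-1}^{-1}$ and $\sigma_{N-1}^{-1}\cdots\sigma_1^{-1}$.
\end{theorem}

\begin{corollary}\label{torus}
For every torus link there is an $N$ such that \eqref{bound} is sharp. For $T(a,-b)$ with $2\leq a\leq b$ one can take $N=a$, and $\mtb=-ab$.
\end{corollary}

The value $-ab$ was obtained with convex surfaces by Etnyre and Honda \cite{EH} for knots, and in \cite{DET} for links. For knots there is also a proof using representations of the Chekanov--Eliashberg algebra and satellites \cite{Siv,NR}. What is new in Corollary \ref{torus} is that a homology of the link itself detects this value.

We next use Theorem \ref{main} to compute $\mtb$ for all closed $3$--braids. By Murasugi \cite{Mur}, every $3$--braid is conjugate to a braid $\beta$ of one of the following types.
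\begin{enumerate}
\item[(I)] $\beta=\Delta^{2d}A$, where $d\in\mathbb Z$ and $A$ is a word consisting of $u\geq0$ letters $\sigma_1$ and $v\geq0$ letters $\sigma_2^{-1}$.
\item[(II)] $\beta$ is a power of $\sigma_1\sigma_2$ or of $\Delta$, but not a power of $\Delta^2$.
\end{enumerate}
Let $w$ be the writhe of $\beta$, and define
\[
e(\beta)=\begin{cases}\max\{3,\ \lceil -w/2\rceil,\ v-2d+1\}&\text{in type (I)},\\ \max\{3,\ \lceil -w/2\rceil\}&\text{in type (II)}.\end{cases}
\]

\begin{theorem}\label{three}
Let $\cL$ be the closure of a braid $\beta$ of type {\rm(I)} or {\rm(II)} that is not conjugate to any $\sigma_1^a\sigma_2^{-1}$. Then
\[
\mtb(\cL)=w-e(\beta)=\min\{\kappa_2(\cL),\ \lfloor\kappa_3(\cL)/2\rfloor\}.
\]
\end{theorem}

The hypothesis excludes no link of braid index at most $3$, since $\sigma_1^a\sigma_2^{-1}$ can be replaced by $\sigma_1^a\sigma_2$, or by $\sigma_1\sigma_2$ when $a=-1$. The $\fsl(3)$ bound is indispensable here. Example \ref{gap} gives knots on which it beats the Kauffman bound, and the bounds for all other $N$, by arbitrarily large amounts.

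\begin{corollary}\label{arc}
{\rm(i)} If the closure of $\beta$ has braid index $3$, then its arc index is $e(\beta)+e(\beta')$, where $\beta'$ is a conjugate of $\beta^{-1}$ of type {\rm(I)} or {\rm(II)}.

{\rm(ii)} Let $K$ be a torus knot or a knot of braid index at most $3$. If there is a concordance from $K$ to $K'$ made of births and saddles, then $\mtb(K')\leq\mtb(K)$, and the arc index of $K'$ is at least that of $K$.
\end{corollary}

The earlier proofs for $N=2$ \cite{NgKB,NgSk,WuST} rely on the fact that both resolutions of a crossing in a front are fronts. For $N\geq3$ one resolution is a web, and the crossing changes in Rutherford's induction \cite{Ruth} can lose a degree. We instead turn the front into a web in which all crossings are positive and each cusp has $N$ legs. We then cancel the cusps in pairs, using double cosets in the symmetric group. The statement of Theorem \ref{main} was suggested by the constructions of link homology in \cite{MS,Sus,Web}, where $j-i$ corresponds to the homological grading and one kind of crossing acts by a right exact functor. The proof does not use them.

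\begin{question}
For which links is $\mtb$ equal to $\min_N\lfloor\kappa_N/(N-1)\rfloor$?
\end{question}

\section{The web model for $\fsl(N)$ homology}\label{model}

We first recall the local properties of $\fsl(N)$ homology, and then draw some estimates from them. The integer $N\geq2$ is fixed.

A \emph{web} \cite{MOY} is an oriented trivalent graph in the plane, possibly with circle components, whose edges are colored by $1,\dots,N$. Each vertex either merges edges of colors $a$ and $b$ into an edge of color $a+b$, or performs the reverse splitting. An edge of color $a$ is called an $a$--edge, and $0$--edges are erased. A \emph{diagram} is defined in the same way, except that edges may cross over each other.

A web has a state space. This is a graded free abelian group whose graded rank is the MOY polynomial of the web. Each crossing of a diagram $D$ has finitely many resolutions, and the complex $C(D)$ is the direct sum of the state spaces of the complete resolutions of $D$. Let $\delta$ be the grading of $C(D)$ by the degrees in these state spaces, \emph{with no shifts}. Its sign is chosen so that the differential lowers $\delta$ by $1$. We write $H(D)$ for the homology, and put
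\[
\mu(D)=\inf\{\delta~|~H^\delta(D)\neq0\}.
\]
For a Laurent polynomial $f(q)$ with nonnegative integer coefficients, $f(q)H(D)$ is the corresponding direct sum of copies of $H(D)$, where $q$ raises $\delta$ by $1$. Let $[a]=(q^a-q^{-a})/(q-q^{-1})$ and $[a]!=[1][2]\cdots[a]$. Multiplying the homology by $[a]!$ lowers $\mu$ by exactly $\binom a2$.

The following properties were proved over $\mathbb C$ by Wu \cite{WuC}, extending \cite{KR}. For the construction by foams, which is valid over $\mathbb Z$, see \cite{QR,RW,ETW}. Conventions in these sources differ from ours by the sign of the quantum grading and, in some cases, by mirroring.

\begin{theorem}[\cite{KR,WuC,QR,RW,ETW}]\label{local}
The following hold locally in any diagram.
\begin{enumerate}
\item[(i)] A positive crossing $X$ of strands colored $m-1$ and $1$, where $2\leq m\leq N$, has two resolutions. In $X_0$, the incoming $(m-1)$--edge gives off an $(m-2)$--edge, which joins the incoming $1$--edge. In $X_1$, the two incoming edges merge into an $m$--edge, which splits again. The complex $C(X_1)$ is a subcomplex of $C(X)$ with quotient $C(X_0)$. For a negative crossing, $X_0$ and $X_1$ trade roles.
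\item[(ii)] A crossing of strands colored $N$ and $k$ has one resolution, which does not depend on its sign. In it, the incoming $N$--edge gives off an $(N-k)$--edge, which joins the incoming $k$--edge.
\item[(iii)] The homology is unchanged by Reidemeister moves II and III, by sliding a strand over or under a vertex, and by reassociating two successive merges or splittings.
\item[(iv)] Splitting an $(a+b)$--edge into an $a$--edge and a $b$--edge which merge again multiplies the homology by $[a+b]!/([a]!\,[b]!)$. Inserting into an $a$--edge a bigon whose sides are an $N$--edge and a backward $(N-a)$--edge does not change the homology. An isolated circle of color $N$ may be erased.
\item[(v)] A curl of sign $\pm$ on a $k$--edge multiplies the homology by $q^{\mp k(N-k)}$. If two $1$--edges meet at a vertex, then a positive crossing between them, next to the vertex, multiplies the homology by $q$.
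\end{enumerate}
\end{theorem}

Let $D$ be a diagram of a link $L$, colored by $1$ and of writhe $w(D)$. The homological grading $i$ counts, with signs, the crossings resolved by $X_1$. The quantum grading is $j=\delta+i+(N-1)w(D)$. Therefore
\begin{equation}\label{kappa}
\kappa_N(L)=\mu(D)+(N-1)w(D).
\end{equation}

For a positive crossing, Theorem \ref{local}(i) gives an exact sequence
\[
H^{\delta+1}(X_0)\to H^\delta(X_1)\to H^\delta(X)\to H^\delta(X_0).
\]
It follows that
\begin{align}
\mu(X)&\geq\min\{\mu(X_0),\ \mu(X_1)\},\label{les1}\\
\mu(X_1)&\geq\min\{\mu(X),\ \mu(X_0)-1\}.\label{les2}
\end{align}
Inequality \eqref{les1} holds for negative crossings too.

The next lemma is a form of the familiar identification of the dual of $\Lambda^k\mathbb C^N$ with $\Lambda^{N-k}\mathbb C^N$ (cf \cite{CKM,QR}).

\begin{lemma}\label{det}
The following operations do not change $H(D)$.

{\rm(i)} Rerouting an $N$--edge away from its endpoints, adding a circle of color $N$, or exchanging the terminal ends of two $N$--edges.

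{\rm(ii)} Replacing a short segment of a $k$--edge by an oppositely oriented $(N-k)$--edge, and joining the two new vertices by an $N$--edge. At each of these vertices, the $N$--edge may be attached on whichever side we choose.
\end{lemma}

\begin{proof}
By Theorem \ref{local}(ii) and (v), crossings that involve an $N$--edge can be switched, and curls on an $N$--edge have no effect. With Theorem \ref{local}(iii) and (iv), this allows us to reroute $N$--edges and to add $N$--circles. The resolution of a crossing of two $N$--edges is the oriented smoothing. So we exchange their ends by making them cross and resolving the crossing.

For (ii), add an $N$--circle that crosses the segment once, and resolve this crossing. This gives the required picture with the $N$--edge attached on opposite sides. The direction of the crossing decides which of the two such pictures we get. If the circle crosses the segment twice in succession, we resolve both crossings and remove the bigon between them by Theorem \ref{local}(iv). This gives the two pictures in which the $N$--edge is attached twice on the same side.
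\end{proof}

We draw braids with all strands colored $1$ and oriented from left to right, and number the strands from the top. At a positive crossing the descending strand is the overpass. An \emph{$n$--tangle} is a piece of a diagram with the same ends as an $n$--strand braid.

\begin{definition}
An $n$--tangle $T$ has \emph{cost at most $s$} if the following holds. Let $D(\cdot)$ be any diagram with an empty box for an $n$--tangle, and let $M$ be an integer. If $\mu(D(\beta))\geq M$ for all positive $n$--braids $\beta$, including the identity, then $\mu(D(T))\geq M-s$.
\end{definition}

Positive braids have cost at most $0$, and adding horizontal strands above or below a tangle does not increase its cost. If $T_1$ and $T_2$ have costs at most $s_1$ and $s_2$, then $T_1T_2$ has cost at most $s_1+s_2$. Indeed, for each positive $\beta$, the definition applied to $D(\beta\,\cdot)$ gives $\mu(D(\beta T_2))\geq M-s_2$. We then apply it to $D(\cdot\,T_2)$.

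For $0\leq m\leq N$, let $W_m$ be the $m$--tangle in which all $m$ strands merge into an $m$--edge and then split again.

\begin{lemma}\label{cost}
{\rm(i)} The tangle $W_m$ has cost at most $\binom m2$.

{\rm(ii)} If $\sigma$ is the positive crossing on two strands, then, for every $D(\cdot)$,
\[
\mu(D(\sigma^2))\geq\min\{\mu(D(\sigma)),\ \mu(D(1))\}.
\]
\end{lemma}

\begin{proof}
Part (i) is trivial for $m\leq1$. Let $m\geq2$, and assume it for $m-1$. Let $X$ be the $m$--tangle in which the first $m-1$ strands merge, the resulting edge crosses the last strand positively, and then splits into $m-1$ strands. Sliding the splitting vertices through the crossing turns $X$ into $W_{m-1}\otimes1$ followed by a positive braid. So $X$ has cost at most $\binom{m-1}2$.

Consider the resolutions of $X$. We have $X_1=W_m$. Splitting the $(m-2)$--edge of $X_0$ into $m-2$ parallel $1$--edges multiplies the homology by $[m-2]!$ and gives $(W_{m-1}\otimes1)(1\otimes W_{m-1})$. So $X_0$ has cost at most
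\[
2\binom{m-1}2-\binom{m-2}2=\binom m2-1.
\]
Now \eqref{les2} proves (i).

For (ii), the resolutions of the second crossing of $\sigma^2$ are $\sigma$ and $\sigma W_2$. By Theorem \ref{local}(v) and \eqref{les2},
\[
\mu(D(\sigma W_2))=\mu(D(W_2))+1\geq\min\{\mu(D(\sigma))+1,\ \mu(D(1))\}.
\]
The claim follows from \eqref{les1}.
\end{proof}

\section{Legendrian links and $\fsl(N)$ homology}\label{legendrian}

We use the contact structure $\ker(dz-y\,dx)$ on $\mathbb R^3$, and represent Legendrian links by generic fronts in the $xz$--plane. Rounding the cusps of a front $F$, and letting the branch of smaller slope pass over at each double point, gives a link diagram $D$, the desingularization of $F$. If $F$ has $c(F)$ left cusps, then
\begin{equation}\label{tb}
tb(F)=w(D)-c(F).
\end{equation}
If every arc of $F$ between two cusps is oriented from left to right, all crossings become positive. This leads to the following class of diagrams.

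\begin{definition}
A \emph{source} is a tree that splits an $N$--edge into $N$ adjacent $1$--edges pointing right. A \emph{sink} is a tree that merges $N$ such edges into an $N$--edge. We call these $1$--edges \emph{legs}. A \emph{positive web} is a closed diagram obtained by composing, from left to right, positive crossings of $1$--edges, sources and sinks, each with horizontal strands above and below it. The $N$--edges leaving the sinks are joined to those entering the sources in any way.
\end{definition}

By Lemma \ref{det}(i), the way in which the $N$--edges are joined does not affect the homology. So we may ignore them while moving sources and sinks.

\begin{proposition}\label{positive}
If $D$ is a positive web with $c$ sources, then
\begin{equation}\label{webbound}
\mu(D)\geq-c\binom N2.
\end{equation}
\end{proposition}

\begin{proof}
We induct on $c$. If $c=0$, then $D$ is empty and $\mu(D)=0$.

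Let $c>0$. Reading $D$ from the left, we meet a source first and a sink last. So some source is followed by a sink with only crossings in between. Slide this source down, under all the strands below it. Slide the sink down, over all the strands below it. The new crossings are positive, and lie between the source and the sink. Now $D$ contains an $n$--tangle, for some $n\geq0$, consisting of a source in positions $n+1,\dots,n+N$, then a positive braid $\gamma$ on $n+N$ strands, and then a sink in positions $n+1,\dots,n+N$.

We prove \eqref{webbound} for all positive webs of this form with $c$ sources by a second induction, on the length of $\gamma$. Let $\pi\in S_{n+N}$ be the permutation of $\gamma$, and put $G=S_n\times S_N$. There are three cases.

\medskip\noindent
\textbf{Case (1)\quad $\gamma$ is not a reduced word for $\pi$.}\quad By Tits' solution of the word problem in Coxeter groups, braid relations transform $\gamma$ into a word containing some $\sigma_a^2$. Replacing this by $\sigma_a$ or by $1$ shortens $\gamma$. So \eqref{webbound} follows from Lemma \ref{cost}(ii).

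\medskip\noindent
\textbf{Case (2)\quad $\gamma$ is reduced, but $\pi$ is not the shortest element of $G\pi G$.}\quad After braid relations, $\gamma$ begins or ends with a letter $\sigma_a$ with $a\neq n$. If $a<n$, we move this crossing to the left of the source or to the right of the sink. If $a>n$, it is a crossing of two adjacent legs. We reassociate the tree so that these legs meet at a vertex. By Theorem \ref{local}(v), $\mu(D)$ is then one more than its value for the diagram without this crossing. In both situations the bound follows from the bound for a shorter $\gamma$.

\medskip\noindent
\textbf{Case (3)\quad $\gamma$ is reduced, and $\pi$ is the shortest element of $G\pi G$.}\quad A double coset is determined by the number $m$ of strands that pass from the first $n$ positions to the last $N$. Its shortest element exchanges the blocks $\{n-m+1,\dots,n\}$ and $\{n+1,\dots,n+m\}$, preserving the order in each, and fixes the other positions. Put $k=N-m$. Thus the lower $k$ legs of the source run straight into the sink. Its upper $m$ legs pass under $m$ incoming strands, and these enter the sink.

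Reassociate the source so that it first splits into an $m$--edge and a $k$--edge, and do the same for the sink. The $k$ straight legs then collapse to a single $k$--edge, contributing a factor $[k]!$. Slide the vertices that split and merge the $m$--edges through the crossings. Only one crossing remains, and it is a positive crossing of two $m$--edges.

By Lemma \ref{det}(i), we may assume that the $N$--edge leaving the sink returns to the source just below the $k$--edge. These two edges bound a bigon, which we remove by Theorem \ref{local}(iv). What is left is $W_m$ with a positive curl on its $m$--edge. This description includes the cases $m=0$ and $k=0$, with $0$--edges erased.

Let $D'(T)$ be the diagram obtained from $D$ by replacing the source, the sink and the crossings between them by an $m$--tangle $T$ in positions $n-m+1,\dots,n$. We have shown that
\[
H(D)\cong q^{-mk}\,[k]!\,H(D'(W_m)).
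\]
For each positive braid $\beta$, the diagram $D'(\beta)$ is a positive web with $c-1$ sources. So the induction on $c$ and Lemma \ref{cost}(i) give
\[
\mu(D)\geq-mk-\binom k2-\binom m2-(c-1)\binom N2=-c\binom N2.
\]
Both inductions are now complete.
\end{proof}

\begin{theorem}\label{colored}
Let $F$ be an oriented front whose components are colored by $k_1,\dots,k_l\in\{1,\dots,N-1\}$, and let $D$ be its desingularization. If the $s$--th component has $c_s$ left cusps, then
\[
\mu(D)\geq-\sum_sk_s(N-k_s)\,c_s.
\]
\end{theorem}

Equivalently, $\sum_sk_s(N-k_s)\,tb(L_s)\leq\mu(D)+\sum_sk_s(N-k_s)w_s$, where $w_s$ is the writhe of the component $L_s$. The right side is an invariant of the colored smooth link, by Theorem \ref{local}(iii) and (v).

\begin{proof}[Proof of Theorems \ref{main} and \ref{colored}]
The cusps divide the $s$--th component into $c_s$ arcs pointing right and $c_s$ arcs pointing left. Apply Lemma \ref{det}(ii) to a segment of each arc pointing left, and slide the two new vertices along the arc to its cusps. Choose the sides in that lemma so that each $N$--edge ends up outside its cusp. The homology has not changed. All arcs now point right, and those that pointed left have color $N-k_s$. At each left cusp an $N$--edge splits, at each right cusp two edges merge into an $N$--edge, and all crossings between arcs are positive.

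Next, split a segment of each arc of color $a$ into $a$ parallel $1$--edges. This multiplies the homology by $[a]!$. Slide the new vertices to the two ends of the arc. The result is a positive web $D'$ with $\sum_sc_s$ sources. By Proposition \ref{positive},
\begin{align*}
\mu(D)&=\mu(D')+\sum_sc_s\left(\binom{k_s}2+\binom{N-k_s}2\right)\\
&\geq\sum_sc_s\left(\binom{k_s}2+\binom{N-k_s}2-\binom N2\right)=-\sum_sk_s(N-k_s)\,c_s.
\end{align*}
This proves Theorem \ref{colored}. When all colors are $1$, it says that $\mu(D)\geq-(N-1)c(F)$. Together with \eqref{kappa} and \eqref{tb}, this is Theorem \ref{main}.
\end{proof}

Write $P_N(\cL)=P(q^N,q)$, where the HOMFLY-PT polynomial $P(a,q)$ is a Laurent polynomial in $a$ over $\mathbb Q(q)$.

\begin{corollary}\label{polynomial}
If $\cL$ has a diagram with $c_-$ negative crossings, then
\[
(N-1)\,\mtb(\cL)\leq\kappa_N(\cL)\leq\mindeg_qP_N(\cL)+c_-.
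\]
For large $N$ we have $\lfloor\kappa_N/(N-1)\rfloor\leq\mindeg_aP$. So \eqref{bound} implies the bound $tb\leq\mindeg_aP$ that comes from \cite{FW,Mor}.
\end{corollary}

\begin{proof}
Some $\cH_N^{i,j}$ with $j=\mindeg_qP_N$ has positive rank, and necessarily $i\geq-c_-$. For large $N$, the difference $\mindeg_qP_N-N\mindeg_aP$ is constant.
\end{proof}

\section{Sharpness for closed braids}\label{braids}

A \emph{negative cycle} is a braid $\sigma_a^{-1}\sigma_{a+1}^{-1}\cdots\sigma_b^{-1}$ or $\sigma_b^{-1}\cdots\sigma_{a+1}^{-1}\sigma_a^{-1}$ with $a\leq b$. The following construction is modeled on the fronts of negative torus knots in \cite{EH}.

\begin{lemma}\label{front}
Let $\beta$ be an $n$--braid of writhe $w$. If $\Delta^2\beta$ is a product of positive generators and $\ell$ negative cycles, in any order, then the closure of $\beta$ has a front with $tb=w-n-\ell$.
\end{lemma}

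\begin{proof}
Take $n$ nearby vertical translates of the front with two cusps and no crossings. They form a front of the closure of $\Delta^{-2}$, with $n$ left cusps and writhe $-n(n-1)$. Orient the $n$ upper arcs to the right, and insert the given word into them. A positive generator is a crossing of the front. A negative cycle is a zigzag on one strand whose middle segment crosses the other strands of the cycle. It adds one left cusp, and one negative crossing for each letter. Now apply \eqref{tb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twist} and Corollary \ref{torus}]
Put $\beta=\Delta^{-2}\gamma$, $c=-w$ and $t=q^{-1}$. We use the character expansion of Jones \cite{Jon},
\[
P_N(\cL)=q^{(N-1)w}\sum_{\lambda\vdash N}\dim_q(V_\lambda)\,\chi_\lambda(\beta).
\]
Here $V_\lambda$ is the $\fsl(N)$--module of shape $\lambda$, and $\chi_\lambda$ is the corresponding character of the Hecke algebra. The letter $\sigma_a^{-1}$ acts as $1-tB_a$, where $B_a^2=(t+t^{-1})B_a$. Let $n(\lambda)=\sum_r(r-1)\lambda_r$, and let $\lambda'$ be the transpose of $\lambda$.

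In a Kazhdan--Lusztig basis \cite{KL}, the entries of $B_a$ are integers or $t+t^{-1}$. So $\chi_\lambda(\gamma)$ has degree at most $2(c-N(N-1))$ in $t$. The central element $\Delta^{-2}$ acts by the scalar $t^{N(N-1)+2n(\lambda)-2n(\lambda')}$ \cite[Section 9]{Jon}. The degree of $\dim_qV_\lambda$ is
\[
\sum_r(N+1-2r)\lambda_r=N(N-1)-2n(\lambda).
\]
Adding up, the term of $\lambda$ has degree at most $2c-2n(\lambda')$ in $t$. This is less than $2c$ unless $\lambda=(1^N)$, whose term is $(-t^2)^c$. Hence $\mindeg_qP_N(\cL)=-(N+1)c$. Corollary \ref{polynomial} now gives $\kappa_N(\cL)\leq-Nc$, which proves (i).

If $\gamma$ is a product of $\ell$ negative cycles of length $N-1$, then $w=-(N-1)(N+\ell)$. Lemma \ref{front} gives a front with $tb=w-N-\ell=Nw/(N-1)$. With Theorem \ref{main}, this proves (ii).

The link $T(a,-b)$ is the case $N=a$, $\ell=b-a$ in which all the cycles are equal. The remaining torus links are closures of positive braids, for which the bound with $N=2$ is sharp, even over $\mathbb C$ \cite[Proposition 7]{NgKB}.
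\end{proof}

For Theorem \ref{three} we also need some classes in the Khovanov homology of closed $3$--braids. This homology was studied by Turner \cite{Tur} and Lowrance \cite{Low}. The little that we need can be proved directly. Until the end of the proof of Theorem \ref{three}, $\mu(\beta)$ and $H(\beta)$ refer to the closure of a $3$--braid $\beta$ with $N=2$. The coefficients may be $\mathbb Z$ or $\mathbb C$.

We use the ordinary cube of smoothings. A resolution of a braid word replaces each $\sigma_a^{\pm1}$ by the identity or by the cup-cap tangle $E_a$, so it is a word $R$ in $E_1$ and $E_2$. If $R$ is nonempty, then its closure has
\begin{equation}\label{circles}
|R|=1+\#\{\text{letters of $R$ that equal their cyclic successor}\}
\end{equation}
circles.

Write $\Delta^2=\sigma_2\sigma_1^2\sigma_2\cdot\sigma_1^2$. In $\Delta^2E_1$, the factor $\sigma_1^2$ is removed by two Reidemeister I moves, each contributing a shift $(1,1)$ in $(i,\delta)$. The other factor is removed by two Reidemeister II moves, each contributing $(1,0)$. The same holds for $E_2$, and the shifts are reversed for $\Delta^{-2}$. So, for any word $A$, filtering the complex of $\Delta^{2d}A$ by the homological degree $i(R)$ of the resolution $R$ of $A$ gives a spectral sequence with first page
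\begin{equation}\label{page}
H(\Delta^{2d})\ \oplus\ \bigoplus_{R\text{ nonempty}}U_R.
\end{equation}
Here $U_R$ is free, lies in degree $i=i(R)+4d$, and has graded rank $q^{2d}(q+q^{-1})^{|R|}$ with respect to $\delta$. The differentials have bidegree $(1,-1)$ and strictly increase $i(R)$.

\begin{lemma}\label{kh}
Let $A$ be a $3$--braid word with $v$ negative letters, and let $d\in\mathbb Z$.

{\rm(i)} $\mu(\Delta^{2d})\geq\min\{-3,\ 2d-2\}$.

{\rm(ii)} If $v\leq4d$, then $\mu(\Delta^{2d}A)\leq-3$.

{\rm(iii)} Suppose $v\geq1$. Let $R_0$ be the resolution with cup-caps exactly at the negative letters, and let $s=|R_0|$. Assume that changing $R_0$ at any one crossing gives a resolution that is empty or has $s-1$ circles. If $s\geq\max\{2,\ 2d+3\}$, then $\mu(\Delta^{2d}A)\leq2d-s$.
\end{lemma}

\begin{proof}
(i) For $d\geq0$, use Lemma \ref{front} with $\ell=0$ and Theorem \ref{main}. For $d<0$, apply \eqref{page} to $\Delta^{2d+2}(\sigma_1^{-1}\sigma_2^{-1})^3$. In a resolution with $r$ letters, at most $\min\{r,6-r\}$ letters equal their successor. So $|R|\leq4$, and each $U_R$ lies in degrees $\delta\geq2d-2$. The claim follows by downward induction on $d$.

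(ii) The generator of lowest degree in the oriented resolution of the whole closed braid is a cycle of bidegree $(0,-3)$. This is Plamenevskaya's cycle \cite{Pl}. It is nonzero in $H(\Delta^{2d})$, because $d\geq0$ and the complex of a positive braid vanishes for $i<0$. Since $v\leq4d$, all of \eqref{page} vanishes for $i<0$. So no differential hits this class.

(iii) Let $x$ be the generator of $U_{R_0}$ with $\delta=2d-s$. No differential hits $x$, since $i(R_0)$ is minimal. A differential of $x$ would have $\delta=2d-s-1$. By (i), $H(\Delta^{2d})$ vanishes in that degree. The only summands $U_R$ in the right homological degree are those for which $R$ differs from $R_0$ at one crossing, and these lie in degrees $\delta\geq2d-s+1$. So $x$ survives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Write $e=e(\beta)$. We show that $\mtb(\cL)\geq w-e$, and that one of the following holds:
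\begin{enumerate}
\item[(a)] $\mu(\beta)\leq-e$;
\item[(b)] $\Delta^2\beta$ is a negative braid, possibly trivial, and $e=\lceil-w/2\rceil$.
\end{enumerate}
In case (a) we have $\kappa_2\leq w-e$. In case (b), Theorem \ref{twist}(i) gives $\lfloor\kappa_3/2\rfloor\leq\lfloor3w/2\rfloor=w-e$. Theorem \ref{main} then finishes the proof.

Suppose first that $\beta$ has type (II). If $w>0$, then $e=3$. Lemma \ref{front} applies with $\ell=0$, and Lemma \ref{kh}(ii) with $d=0$ gives (a). If $w<0$, then $w\leq-6$, because $(\sigma_1\sigma_2)^{-1}$, $\Delta^{-1}$ and $(\sigma_1\sigma_2)^{-2}$ are conjugate to $\sigma_1^a\sigma_2^{-1}$ with $a=-1,-2,-3$. So $\Delta^2\beta$ is a product of $\lceil-w/2\rceil-3$ negative cycles. This gives both the front and (b).

Now let $\beta=\Delta^{2d}A$ have type (I). Then $w=6d+u-v$ and $\Delta^2\beta=\Delta^{-m}A$, where $m=-2d-2$. Moving $\Delta^{\pm1}$ past a letter changes only the index of that letter. So we can place the half twists next to any letters of $A$ that we choose. We use four facts:
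\begin{itemize}
\item $\Delta\sigma_a^{-1}$ is positive;
\item $\Delta^{-1}\sigma_a$ is a negative cycle;
\item $\Delta^{-1}\sigma_a^{-1}$ is a product of two negative cycles;
\item for $r\geq0$, $\Delta^{-r}$ is a product of $\lceil3r/2\rceil$ negative cycles.
\end{itemize}
If $m\leq0$, pair the half twists with negative letters, as far as possible. If $m>0$, pair them with distinct letters of $A$, taking the positive letters first. We find that Lemma \ref{front} applies with
\[
\ell=\begin{cases}\max\{0,\ v+m\}&\text{if }m\leq u+v,\\ u+2v+\lceil3(m-u-v)/2\rceil=\lceil-w/2\rceil-3&\text{if }m>u+v.\end{cases}
\]
Since $v+m+3=v-2d+1$, we have $\ell+3\leq e$, so $\mtb(\cL)\geq w-e$. The same pairing shows that $\Delta^2\beta$ is negative whenever $m\geq u$.

It remains to prove (a) or (b). If $\lceil-w/2\rceil>\max\{3,v-2d+1\}$, then $-w>2(v-2d+1)$. This says that $m>u+v$, so (b) holds. Otherwise $e=\max\{3,v-2d+1\}$, and there are three cases.

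\medskip\noindent
\textbf{Case (1)\quad $v-2d+1<3$.}\quad Then $d\geq0$ and $v\leq2d+1$. The hypothesis on $\beta$ excludes $(d,v)=(0,1)$. So $v\leq4d$, and Lemma \ref{kh}(ii) gives (a).

\medskip\noindent
\textbf{Case (2)\quad $v-2d+1\geq3$ and $v\geq1$.}\quad Here $R_0=E_2^v$ has $s=v+1$ circles. By \eqref{circles}, inserting an $E_1$ or deleting an $E_2$ gives the empty word or a word with $v$ circles. So Lemma \ref{kh}(iii) gives (a).

\medskip\noindent
\textbf{Case (3)\quad $v=0$ and $d\leq-1$.}\quad Then $e=1-2d$. If $u\geq2$, write
\[
\beta=\Delta^{2d+2}\,\sigma_2^{-1}\sigma_1^{-2}\sigma_2^{-1}\sigma_1^{u-2}.
\]
For this word, $R_0=E_2E_1E_1E_2$ has three circles. Deleting a letter or appending an $E_1$ leaves two. Lemma \ref{kh}(iii), with $d+1$ in place of $d$, gives $\mu(\beta)\leq2d-1$, which is (a).

Suppose $u\leq1$. Then $\lceil-w/2\rceil=-3d\geq1-2d$, so $e=\lceil-w/2\rceil$. The pair $(d,u)=(-1,1)$ is excluded, since $\Delta^{-2}\sigma_1$ is conjugate to $\sigma_1^{-4}\sigma_2^{-1}$. Hence $m\geq u$, and (b) holds.
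\end{proof}

\begin{example}\label{gap}
Let $K=T(3,-b)$ with $b=3k+1$ and $k\geq1$. By Corollary \ref{torus}, $\mtb(K)=\kappa_3(K)/2=-3b$. Every bound on $tb+|r|$ is at least $-2b-3$, the self-linking number of the $3$--braid. The Kauffman bound is also $-2b-3$ \cite{EF}.

For $N=2$, apply \eqref{page} and Lemma \ref{kh}(i) to $\Delta^{-2k}\sigma_1^{-1}\sigma_2^{-1}$. This gives $\mu\geq-2k-2$, so
\[
\kappa_2(K)\geq\mtb(K)+k-1.
\]
For any $N$, closures of positive $3$--braids have $\mu\geq-3(N-1)$, by Lemma \ref{front} and Theorem \ref{main}. A negative crossing has cost at most $1$, by \eqref{les1} and Lemma \ref{cost}(i). So the $3$--braid diagram of $K$ has $\mu\geq-3(N-1)-2b$. For $N\geq4$ this gives
\[
\frac{\kappa_N(K)}{N-1}\geq\mtb(K)+\frac b3-3.
\]
Thus, as $k$ grows, the $\fsl(3)$ bound stays sharp while all these other bounds fail by arbitrarily large amounts.
\end{example}

\begin{proof}[Proof of Corollary \ref{arc}]
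Dynnikov and Prasolov \cite{DP} proved that the arc index of $\cL$ is $-\mtb(\cL)-\mtb(\cL^*)$, where $\cL^*$ is the mirror image. Up to reversing all orientations, $\cL^*$ is the closure of $\beta^{-1}$. If the braid index is $3$, then Theorem \ref{three} applies to both $\beta$ and $\beta'$, which gives (i).

For (ii), the concordance induces a bidegree preserving injection $\cH_N(K;\mathbb C)\to\cH_N(K';\mathbb C)$. This is due to Levine and Zemke \cite{LZ} for $N=2$ and to Kang \cite{Kang} in general. The classes used above to prove sharpness are nonzero over $\mathbb C$. So there is an $N$ with
\[
\mtb(K')\leq\left\lfloor\frac{\kappa_N(K')}{N-1}\right\rfloor\leq\mtb(K).
\]
The same argument applies to the mirror images. Adding the two inequalities proves the statement about the arc index.
\end{proof}

\end{document}
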